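\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Si}{\Sigma}
\newcommand{\tSi}{{\tilde{\Sigma}}}
\newcommand{\ep}{\epsilon}
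\newcommand{\ii}{\sqrt{-1}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Local Antiperfection of the Yang-Mills Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group, $P$ a principal $G$-bundle over a connected, closed, nonorientable surface, and $K$ a field. We show that the Yang-Mills stratification of the space of connections on $P$ is locally equivariantly $K$-antiperfect if and only if $\mathrm{char}\,K\neq 2$ or $H^*(G;\bZ)$ has no $2$-torsion. For $G=U(n)$ and $SU(n)$ we construct a gauge invariant, nowhere vanishing normal vector field along every nonminimal critical set, so that local antiperfection holds over $\bZ$ in all ranks. Ho and Liu had proved it over $\bQ$ for these two families of groups when $n\leq 3$ or the surface is $\RP^2$.
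\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Morse stratification builds a manifold by attaching one stratum at a time. Near a stratum, the effect on cohomology is governed by the Gysin sequence of its normal bundle, hence by multiplication by the Euler class. There are two extreme cases: this multiplication may be injective, or it may be zero.

In \cite{AB}, Atiyah and Bott showed that the first case occurs, in rational gauge equivariant cohomology, for the Yang-Mills functional on a principal $G$-bundle over a Riemann surface. This holds for every compact connected Lie group $G$, and it implies that the stratification is equivariantly perfect.

Ho and Liu constructed the corresponding stratification over a nonorientable surface $\Si$ in \cite{HL1}. In \cite{HL2} they found that the second case can occur, and called it \emph{local equivariant antiperfection}. For $G=U(n)$ or $SU(n)$, they proved that the rational equivariant Euler class of a nonopen stratum vanishes if $\Si=\RP^2$, or if the Atiyah-Bott type of the stratum has a rank one factor. (On the Klein bottle they assumed $n\leq3$, in order to use the orientability theorem of \cite{HLR}.) This gives local antiperfection over $\bQ$ when $\Si=\RP^2$ or $n\leq 3$. They also introduced a stronger, global notion of antiperfection. By work of Baird, the global property holds over $\bQ$ for $n\leq 3$ \cite{B1,B2,B3}, and fails for $U(n)$ when $n\geq 4$ \cite{B2}. To our knowledge, the local question has remained open for $n\geq4$ on every surface other than $\RP^2$, and has not been settled for general $G$.

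In this paper we answer the local question for every group, bundle, surface and coefficient field (Theorem \ref{thm:main}). Local antiperfection always holds in characteristic different from $2$. In characteristic $2$ it holds exactly when the integral cohomology of $G$ has no $2$-torsion. For $U(n)$ and $SU(n)$ it holds over every ring (Theorem \ref{thm:unitary}).

The argument of \cite{HL2} for a rank one factor is a dimension count on a real Picard torus. We construct sections of the normal bundle instead. A parallel section of the adjoint bundle along a one-sided curve in $\Si$ defines a normal vector, and a Bochner argument tells us when this vector is nonzero. This reduces the problem to a study of the fixed vectors of the holonomy around such curves.

\section{Preliminaries, Definitions, and Statements of Results}

\subsection{Morse stratification}
Let $\Si$ be the connected sum of $m\geq1$ copies of $\RP^2$, with a Riemannian metric. Let $\pi:\tSi\to\Si$ be the orientable double cover, with anti-holomorphic deck transformation $\tau$. Let $G$ be a compact connected Lie group, with an invariant inner product $\langle\ ,\ \rangle$ on its Lie algebra $\fg$. Given a principal $G$-bundle $P\to\Si$, we write $\cA$, $\cG$ and $\cG_0$ for the space of connections, the gauge group and the based gauge group. As usual, these are completed in Sobolev norms of high order.

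We recall the following from \cite[Section 5]{HL1}, which builds on \cite{AB,Da,Ra}. Pullback identifies $\cA$ with the fixed locus of $\tau^*$ in the space of connections on $\pi^*P$. Intersecting the Atiyah-Bott strata with this locus gives the Morse stratification
\begin{equation}\label{eqn:strata}
\cA=\cA_{ss}\cup\bigcup_{\mu\in\Lambda'}\cA_\mu
\end{equation}
of the Yang-Mills functional. The open stratum $\cA_{ss}$ retracts onto the flat connections. The other nonempty strata are indexed by a set $\Lambda'$ of nonzero adjoint orbits $\mu\subset\fg$. The stratum $\cA_\mu$ equivariantly deformation retracts onto the critical set $\cN_\mu$, which consists of the connections $A$ such that
$$
\Phi_A=*F_{\pi^*A}
$$
is parallel and takes values in $\mu$. Let $\bN_\mu$ be the normal bundle of $\cA_\mu$, let $\lambda_\mu$ be its rank, and let $(\bN_\mu)_0$ be the complement of its zero section.

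\subsection{Locally antiperfect stratification}

\begin{df}[Ho-Liu \cite{HL2}]
Let $K$ be a field, or more generally a commutative ring. The stratification \eqref{eqn:strata} is \emph{locally equivariantly $K$-antiperfect} if the natural map
$$
\alpha_\ep:H^*_\cG(\bN_\mu,(\bN_\mu)_0;K)\to H^*_\cG(\bN_\mu;K)
$$
is zero for every $\mu\in\Lambda'$.
\end{df}

We do not assume that $\bN_\mu$ is orientable. Let $o_\mu$ be its integral orientation system on the homotopy orbit space of $\cA_\mu$, and let
$$
e_\cG(\bN_\mu)\in H^{\lambda_\mu}_\cG(\cA_\mu;o_\mu)
$$
be its Euler class. The Thom isomorphism identifies $\alpha_\ep$ with
$$
\cup\, e_\cG(\bN_\mu):H^{*-\lambda_\mu}_\cG(\cA_\mu;K\otimes o_\mu)\to H^*_\cG(\cA_\mu;K).
$$
So $\alpha_\ep=0$ if $e_\cG(\bN_\mu)$ is killed by an integer which is invertible in $K$. If $K$ is a field of characteristic $2$, then $\alpha_\ep=0$ if and only if the top equivariant Stiefel-Whitney class $w^\cG_{\lambda_\mu}(\bN_\mu)$ is zero.

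\subsection{Statements of results}
In the following theorems the surface $\Si$ and the bundle $P$ are arbitrary.

\begin{thm}[classification]\label{thm:main}
Let $G$ be a compact connected Lie group and let $K$ be a field. The stratification \eqref{eqn:strata} is locally equivariantly $K$-antiperfect if and only if $\mathrm{char}\,K\neq2$ or $H^*(G;\bZ)$ has no $2$-torsion. In particular, it is always locally equivariantly $\bQ$-antiperfect.
\end{thm}

Theorem \ref{thm:main} follows at once from Theorems \ref{thm:torsion} and \ref{thm:modtwo} below. We prove the next two theorems in Section \ref{sec:euler}.

\begin{thm}[unitary groups]\label{thm:unitary}
Let $G=U(n)$ or $SU(n)$, with $n$ arbitrary. For every $\mu\in\Lambda'$, the restriction of $\bN_\mu$ to $\cN_\mu$ has a continuous, $\cG$-invariant, nowhere vanishing section. Hence $e_\cG(\bN_\mu)=0$, and \eqref{eqn:strata} is locally equivariantly $K$-antiperfect for every commutative ring $K$.
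\end{thm}

\begin{thm}[equivariant Euler class]\label{thm:torsion}
For every compact connected $G$ and every $\mu\in\Lambda'$,
$$
2^{\,\mathrm{rank}\,[G,G]}\;e_\cG(\bN_\mu)=0.
$$
\end{thm}

The prime $2$ is treated in Section \ref{sec:SW}.

\begin{thm}[equivariant Stiefel-Whitney class]\label{thm:modtwo}
\ 
\begin{enumerate}
\item[(i)] If $H^*(G;\bZ)$ has $2$-torsion, then $w^\cG_{\lambda_\mu}(\bN_\mu)\neq0$ for some $\mu\in\Lambda'$.
\item[(ii)] If $H^*(G;\bZ)$ has no $2$-torsion, then $w^\cG_{\lambda_\mu}(\bN_\mu)=0$ for all $\mu\in\Lambda'$.
\end{enumerate}
\end{thm}

The torsion hypothesis enters only through the following classical result.

\begin{thm}[Borel \cite{Bo}]\label{thm:borel}
$H^*(G;\bZ)$ has no $2$-torsion if and only if $\pi_1([G,G])$ has odd order and each simple ideal of $\fg$ is isomorphic to some $\fsu(n)$ or $\fsp(n)$.
\end{thm}

\begin{rem}
The power of $2$ in Theorem \ref{thm:torsion} cannot be replaced by a constant independent of $G$; see Remark \ref{rem:order}. For groups with symplectic factors, Theorem \ref{thm:modtwo} (ii) is a statement mod $2$, and we do not claim that the integral Euler class vanishes.
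\end{rem}

\section{Equivariant Euler Class}\label{sec:euler}

Throughout this section we fix $\mu\in\Lambda'$.

\subsection{The normal bundle}
Let $A\in\cN_\mu$. The parallel self-adjoint operator $\ii\,\ad(\Phi_A)$ splits the complexified adjoint bundle, according to the sign of the eigenvalues, into parallel subbundles:
$$
\ad(\pi^*P)\otimes\bC=\cE_-\oplus\cE_0\oplus\cE_+ .
$$
In particular $\ii*F$ is negative definite on $\cE_-$, where $F$ is the curvature of $\cE_-$. Complex conjugation exchanges $\cE_-$ and $\cE_+$. For the complex bilinear extension of $\langle\ ,\ \rangle$, these two bundles are isotropic and dual to each other.

The normal space at $\pi^*A$ to the Atiyah-Bott stratum is $H^1(\tSi,\cE_-)$ \cite[Section 10]{AB}. If a tangent vector to the space of connections is identified with its $(0,1)$-part, the involution $\tau^*$ becomes the conjugate linear map $\kappa(\beta)=\overline{\tau^*\beta}$. Since $\tau^*\Phi_A=-\Phi_A$, the map $\kappa$ preserves each of $\cE_-$ and $\cE_+$. Passing to fixed loci gives
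\begin{equation}\label{eqn:normal}
(\bN_\mu)_A=H^1(\tSi,\cE_-)^\kappa ,
\end{equation}
as in \cite[Section 3.2]{HL2}.

Let $\cH_A$ be the space of holomorphic $1$-forms with values in $\cE_+$. The Serre pairing $(\theta,\beta)\mapsto\ii\int_\tSi\langle\theta\wedge\beta\rangle$ of $\cH_A$ with $H^1(\tSi,\cE_-)$ is real on $\kappa$-fixed vectors, because $\tau$ reverses orientation. Thus
\begin{equation}\label{eqn:dual}
(\bN_\mu)_A=\mathrm{Hom}_\bR(\cH_A^\kappa,\bR).
\end{equation}
Since $H^0(\tSi,\cE_-)=0$, the spaces $\cH_A$ have constant dimension and vary continuously with $A$. If $\theta\in\cH_A^\kappa$, then $\tau^*\theta=\bar\theta$, so $\mathrm{Re}\,\theta$ descends to an $\ad(P)$-valued $1$-form on $\Si$.

\subsection{Representation varieties for Yang-Mills connections}
Fix a point $\tilde x_0\in\tSi$ over the base point $x_0\in\Si$, a trivialization of $P_{x_0}$, and an element $X\in\mu$. Define
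$$
L=\{g\in G\mid \Ad(g)X=X\},\quad Y=\{g\in G\mid\Ad(g)X=-X\},\quad \fm=[X,\fg].
$$
The group $L$ is connected, and it acts on $Y$ and $\fm$ by conjugation. Let
$$
R=\{A\in\cN_\mu\mid\Phi_A(\tilde x_0)=X\}/\cG_0 ,
$$
so that $\cN_\mu/\cG_0=G\times_LR$. This is a union of components of the representation variety of \cite[Section 4]{HL1}. The bundle $\bN_\mu$ descends to an $L$-equivariant vector bundle $V\to R$. The homotopy orbit spaces $(\cA_\mu)_{h\cG}$ and $R_{hL}$ are weakly equivalent, and $e_\cG(\bN_\mu)$ corresponds to $e_L(V)$. Moreover, $L$-invariant sections of $V$ correspond to $\cG$-invariant sections of $\bN_\mu$ over $\cN_\mu$.

Write $m=2\ell+p$ with $\ell\geq0$ and $p\geq1$; we will use several choices of $p$. Then $\Si$ is obtained from an orientable surface of genus $\ell$ by replacing $p$ disjoint discs with M\"obius bands. Let $\gamma_1,\ldots,\gamma_p$ be their oriented core circles, each joined to $x_0$ by a path. Taking holonomy around the handles and around the $\gamma_i$ gives $L$-equivariant maps
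$$
a_1,b_1,\ldots,a_\ell,b_\ell:R\to L,\qquad c_1,\ldots,c_p:R\to Y.
$$
In particular $Y$ is nonempty, hence a coset of $L$. With the standard choice of paths,
\begin{equation}\label{eqn:relation}
\prod_{j=1}^\ell[a_j,b_j]\;c_1^2\cdots c_p^2=\exp(t_0X),
\end{equation}
where $t_0\in\bR$ is constant on $R$. Indeed, the left side is the holonomy around a fixed null-homotopic loop. On $\tSi$ the connection reduces to $L$ and has central curvature $X\otimes\mathrm{vol}$, so $t_0$ is, up to sign, the area of a lifted null-homotopy.

\subsection{Periods along one-sided curves}
Given $A\in R$ and $v\in\fm\subset\ad(P)_{x_0}$, parallel transport $v$ along the chosen path to $\gamma_i$, and then once around $\gamma_i$. This gives a vector $v(t)$ over $\gamma_i(t)$ for $0\leq t\leq1$. Using \eqref{eqn:dual}, we define continuous $L$-equivariant maps of vector bundles
$$
\Psi_i:R\times\fm\to V,\qquad \Psi_i(A,v)(\theta)=\int_{\gamma_i}\langle\mathrm{Re}\,\theta,v(t)\rangle .
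$$

\begin{pro}[independence of periods]\label{pro:periods}
Let $A\in R$, and let $v_1,\ldots,v_p\in\fm$ satisfy $\Ad(c_i(A))v_i=v_i$. If $\sum_i\Psi_i(A,v_i)=0$, then $v_1=\cdots=v_p=0$.
\end{pro}

Functionals defined by parallel sections along curves are familiar in geometric quantization, where they give the Bohr-Sommerfeld states of \cite{BPU}. We need an exact nonvanishing statement for them, which follows from Bochner's method.

\begin{lm}\label{lm:bochner}
Let $\cF\to\tSi$ be a holomorphic vector bundle with a Hermitian metric $(\ ,\ )$, whose Chern connection $\nabla$ has $\ii*F$ negative definite everywhere. Let $\Gamma\subset\tSi$ be a disjoint union of oriented smooth circles, and let $s$ be a parallel section of $\cF|_\Gamma$. If $\int_\Gamma\langle\theta,s\rangle=0$ for every holomorphic $\cF^\vee$-valued $1$-form $\theta$, then $s=0$.
\end{lm}

\begin{proof}
Cut $\tSi$ along $\Gamma$. The result is a compact surface $\Si'$ with oriented boundary $\Gamma_+-\Gamma_-$, where $\Gamma_\pm$ are copies of $\Gamma$. Choose a smooth section $u_0$ over $\Si'$ equal to $s$ on $\Gamma_+$ and to $0$ on $\Gamma_-$. Let $u=u_0+u_1$, where $u_1$ is a smooth section over $\tSi$. By Stokes' theorem,
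$$
\|\nabla^{1,0}u\|^2-\|\bar\partial u\|^2=\int_{\Si'}(\ii*F\,u,u)\,\mathrm{vol}-\ii\int_{\partial\Si'}(\nabla u,u).
$$
Since $s$ is parallel along $\Gamma$, the boundary integral equals
$$
\int_\Gamma\bigl((\nabla u_1,u_1+s)-(\nabla u_1,u_1)\bigr)=\int_\Gamma d(u_1,s)=0.
$$
By density, the identity
\begin{equation}\label{eqn:bochner}
\|\nabla^{1,0}u\|^2-\|\bar\partial u\|^2=\int_{\Si'}(\ii*F\,u,u)\,\mathrm{vol}
\end{equation}
holds for all $u_1\in L^2_1(\tSi,\cF)$.

Regard the form $\bar\partial u_0$, computed on $\Si'$, as an $L^2$ form on $\tSi$. For holomorphic $\theta$ we have
$$
\int_{\Si'}\langle\theta\wedge\bar\partial u_0\rangle=-\int_\Gamma\langle\theta,s\rangle=0 .
$$
By Serre duality and elliptic theory, we can therefore choose $u_1\in L^2_1(\tSi,\cF)$ so that $\bar\partial u=0$. Then \eqref{eqn:bochner} forces $u=0$. So $u_0=-u_1$ has the same trace on $\Gamma_+$ and on $\Gamma_-$, which means that $s=0$.
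\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:periods}]
After a gauge transformation, $A$ is smooth. By hypothesis each $v_i(t)$ closes up to a parallel section along $\gamma_i$. Pull these sections back to $\Gamma=\pi^{-1}(\gamma_1\cup\cdots\cup\gamma_p)$. Since $v_i\in\fm$, the pullback is $s+\bar s$ for a parallel section $s$ of $\cE_-|_\Gamma$. The involution $\tau$ preserves both $s+\bar s$ and the orientation of $\Gamma$. So for $\theta\in\cH_A^\kappa$,
$$
\int_\Gamma\langle\theta,s\rangle=\int_\Gamma\langle\theta,s+\bar s\rangle=\int_\Gamma\langle\mathrm{Re}\,\theta,s+\bar s\rangle=2\sum_i\Psi_i(A,v_i)(\theta)=0 .
$$
These $\theta$ span $\cH_A$ over $\bC$. Lemma \ref{lm:bochner} gives $s=0$.
\end{proof}

\subsection{Unitary groups}\label{sec:unitary}
Let $\rho:G\to U(n)$ be a homomorphism with $d\rho(X)\neq0$, and suppose that $d\rho$ is injective on an ideal $\fg_1\subset\fg$. We identify $\fg_1$ with its image. Choose a nonzero eigenvalue $\ii\,\omega$ of $d\rho(X)$. Let $E$ and $E'$ be the eigenspaces for $\ii\,\omega$ and $-\ii\,\omega$, and put $W=E\oplus E'$. Elements of $L$ preserve $E$ and $E'$, while elements of $Y$ exchange them.

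We extend endomorphisms of $W$ by zero on $W^\perp$, and call such an endomorphism \emph{odd} if it maps $E$ into $E'$ and $E'$ into $E$. An odd endomorphism is traceless, and $\ad(X)^2$ multiplies it by $-4\omega^2$. Hence
\begin{equation}\label{eqn:odd}
\text{every odd element of $\fg_1$ lies in $\fm$.}
\end{equation}

\begin{lm}\label{lm:typeA}
If $\fg_1=\fsu(n)$, then $V$ has an $L$-invariant nowhere vanishing section.
\end{lm}

\begin{proof}
Take $p=m$ and $\ell=0$. Choose constants $\zeta_1,\ldots,\zeta_m\in U(1)$ such that $\prod_i\zeta_i^{-2}\neq e^{\ii\,t_0\omega}$, and set
$$
\xi_i=\bigl(\zeta_i\,\rho(c_i)-\zeta_i^{-1}\rho(c_i)^{-1}\bigr)\big|_W .
$$
This endomorphism is skew-Hermitian and odd, and it commutes with $\rho(c_i)$. By \eqref{eqn:odd}, $\xi_i$ is an equivariant map $R\to\fm$ with $\Ad(c_i)\xi_i=\xi_i$.

Suppose the invariant section $\sum_i\Psi_i(\,\cdot\,,\xi_i)$ vanishes at a point of $R$. By Proposition \ref{pro:periods}, all the $\xi_i$ vanish there, so $\rho(c_i)^2=\zeta_i^{-2}$ on $W$ for every $i$. This contradicts the restriction of \eqref{eqn:relation} to $E$.
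\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Apply Lemma \ref{lm:typeA} to the defining representation.
\end{proof}

\subsection{General compact groups}
For general $G$ we will choose fixed vectors of $c\in Y$ only after pulling back along a map of nonzero degree. As $R$ may be singular, we spell out the transfer that we use.

\begin{lm}[transfer]\label{lm:transfer}
Let $f:M'\to M$ be a smooth equivariant map of closed $L$-manifolds of the same dimension, and let $c:R\to M$ be equivariant. Put
$$
R'=\{(A,y)\in R\times M'\mid c(A)=f(y)\}.
$$
Use coefficients $\bZ_2$; if $M$ and $M'$ are oriented, we may also use $\bZ$, possibly twisted by a local system on $R_{hL}$. There is an $H^*_L(R)$-linear map $I:H_L^*(R\times M')\to H_L^*(R)$ such that
\begin{enumerate}
\item[(a)] $I(\beta)=c^*f_*\beta$ for $\beta\in H^*_L(M')$;
\item[(b)] $I(\alpha)=0$ if $\alpha$ vanishes on an invariant open neighborhood of $R'$.
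\end{enumerate}
\end{lm}

\begin{proof}
Let $\delta$ be the pullback under $c\times f$ of the equivariant Thom class of the diagonal in $M\times M$. Define $I(\alpha)=\int_{M'}\alpha\cup\delta$. Linearity is the projection formula, which also holds for twisted classes. Property (a) holds because fiber integration commutes with pullback by $c$. If $\alpha$ vanishes on an open set $U\supset R'$, then $\alpha\cup\delta$ comes from the cohomology of $R\times M'$ relative to $U\cup(R\times M'-R')=R\times M'$, which is zero.
\end{proof}

\begin{lm}\label{lm:cover}
There are a closed oriented $L$-manifold $Y'$ with $\dim Y'=\dim Y$, and smooth equivariant maps $f:Y'\to Y$ and $\xi:Y'\to\fm-\{0\}$, such that $\Ad(f(y))\xi(y)=\xi(y)$ for all $y$, and $\deg f=2^k$ with $k\leq\mathrm{rank}\,[G,G]$.
\end{lm}

\begin{proof}
Let $T\subset L$ be a maximal torus; it is also maximal in $G$. Choose $\ep\in Y$ which normalizes $T$ and preserves a Weyl chamber of $L$. Then $\ep^2\in L$ does the same, so $\ep^2\in T$, and $w=\Ad(\ep)|_\ft$ is an involution. Let $\fs=\ft^w$ and $S=\exp\fs$. Since $\fs$ meets the open chamber, $Z_L(S)=T$. Define
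$$
N=\{g\in L\mid g(S\ep)g^{-1}=S\ep\}.
$$
This group contains $S$. It normalizes $S$, hence $T$, so its Lie algebra lies in $\ft$. For $v\in\ft$ we have $\exp(v)\,\ep\exp(-v)=\exp(v-wv)\,\ep$, so the Lie algebra of $N$ is $\fs$. Thus $N/S$ is finite.

\emph{Step 1. The manifold $L\times_NS\ep$ is orientable, and the conjugation map $L\times_NS\ep\to Y$ has degree one.} This is the usual degree argument for Cartan subgroups (cf.\ \cite[IV.4]{BtD}). Let $q:L/S\times S\ep\to Y$ be $q(gS,c)=gcg^{-1}$. After left translation, its differential at $(S,c)$ is the identity on $\fs$ and is $\Ad(c^{-1})-1$ on $\fl\cap\fs^\perp$. Since $\det(1-O)\geq0$ for every orthogonal map $O$, we can orient $L/S\times S\ep$ so that the Jacobian of $q$ is everywhere nonnegative.

Since $\ep^2\in T^w$, some power $\ep^j$, $j>0$, lies in $S$. Choose $c\in S\ep$ such that $c^j$ generates a dense subgroup of $S$. The fixed space of $\Ad(c)$ in $\fl$ is then $\fs$, so the Jacobian is positive at $(S,c)$. The group $N/S$ acts freely on the connected manifold $L/S\times S\ep$ and preserves $q$, so it preserves the orientation. If $g^{-1}cg\in S\ep$, then taking $j$-th powers shows that $g$ normalizes $S$, and hence $g\in N$. So $c$ has exactly one preimage in $L\times_NS\ep$, and the degree is one.

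\emph{Step 2. Fixed vectors.} Let $\Delta_0$ be the set of roots of $G$ which vanish on $\fs$. It is the root system of the connected group $Z_G(S)$. This group contains $\ep\notin T$, so $\Delta_0\neq\emptyset$. No root in $\Delta_0$ vanishes on $X$, because $Z_L(S)=T$. Thus $X$ determines simple roots $\beta_1,\ldots,\beta_k$ of $\Delta_0$, where $1\leq k\leq\mathrm{rank}\,[G,G]$. Their real root planes lie in $\fm$.

The torus $S$ acts trivially on these planes, and $\ep$ acts on each by a reflection, since $w\beta_i=-\beta_i$. Let $\pm v_i$ be the two unit vectors fixed by the $i$-th reflection, and let
$$
\Xi=\{\pm v_1\pm\cdots\pm v_k\}\subset\fm-\{0\}.
$$
This set has $2^k$ elements, each fixed by all of $S\ep$. The group $N$ preserves $T$, $\Delta_0$ and $X$, so it permutes the $\beta_i$. It also preserves $S\ep$, so it preserves $\Xi$. Now take
$$
Y'=L\times_N(S\ep\times\Xi),\qquad f[g,c,v]=gcg^{-1},\qquad \xi[g,c,v]=\Ad(g)v,
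$$
and orient $Y'$ as a $2^k$-fold covering of $L\times_NS\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Apply Lemma \ref{lm:transfer} to $f:Y'\to Y$ and $c_1:R\to Y$. The pullback of $V$ to $R\times Y'$ has the invariant section $(A,y)\mapsto\Psi_1(A,\xi(y))$. By Proposition \ref{pro:periods} it has no zero on $R'$, hence none on an invariant neighborhood of $R'$. Therefore
$$
0=I(e_L(V))=e_L(V)\cup I(1)=2^ke_L(V).\qedhere
$$
\end{proof}

\section{Equivariant Stiefel-Whitney Class}\label{sec:SW}

In this section, cohomology has coefficients in $\bZ_2$ unless stated otherwise.

\subsection{Groups with $2$-torsion}
We use a mod $2$ form of the weight argument of Atiyah and Bott, like the one used for real vector bundles in \cite{LS}. Let $T\subset G$ be a maximal torus.

\begin{lm}\label{lm:roots}
Suppose that $H^*(G;\bZ)$ has $2$-torsion. Then there is a nonzero semisimple ideal $\fh\subset\fg$ such that no root of $\fh$ is trivial on
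$$
T_2=\{t\in T\mid t^2=1,\ w(t)=t\},
$$
where $w$ is the longest element of the Weyl group of $\fh$.
\end{lm}

\begin{proof}
By Theorem \ref{thm:borel} there are two cases.

Suppose first that $\fg$ has a simple ideal $\fh$ which is not of type $A$ or $C$. Given a root $\alpha$ of $\fh$, it suffices to find $\eta$ in the coroot lattice with $w\eta=-\eta$ and $\alpha(\eta)$ odd. For then the value at $-1$ of the cocharacter $\eta$ lies in $T_2$, and $\alpha$ sends it to $-1$.

In a reduced irreducible root system which is not $C_n$ for any $n\geq1$, every root has odd pairing with some coroot, as one sees from the Cartan matrix. This gives $\eta$ when $w=-1$ on $\ft\cap\fh$. Otherwise $\fh$ has type $D_n$ with $n\geq5$ odd, or $E_6$. The restrictions of its roots to the $(-1)$-eigenspace of $w$ then form a root system of type $B_{n-1}$ or $F_4$, whose coroots lie in the coroot lattice of $\fh$. We apply the same fact to this root system.

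Suppose next that all simple ideals are of type $A$ or $C$. Then $\pi_1([G,G])$, viewed in the center of the universal cover of $[G,G]$, contains an element $\zeta$ of order $2$. Its nontrivial components are equal to $-1$ in certain factors $SU(2k)$ or $Sp(k)$. Let $\fh$ be the sum of the corresponding ideals. Write the maximal torus of each such factor as a group of matrices $\diag(t_1,\ldots,t_{2k})$, so that $w$ reverses the order of the entries. The roots are the $t_i/t_j$ with $i\neq j$.

If $i+j\neq2k+1$, then $t_i/t_j$ is nontrivial on the element of $T_2$ with entries $-1$ in positions $i$ and $2k+1-i$, and $1$ elsewhere. For the other roots, let $a$ have component $\diag(\ii\,I_k,-\ii\,I_k)$ in each of the chosen factors. Then $a^2=\zeta$ and $w(a)=\zeta a$, so the image of $a$ in $G$ lies in $T_2$. Every root $t_i/t_{2k+1-i}$ sends it to $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modtwo} (i)]
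Let $\fh$, $w$, $T_2$ be as in Lemma \ref{lm:roots}. Let $T'\subset N_G(T)$ be the preimage of $\{1,w\}$, so that $T_2$ is central in $T'$. Since $T$ is connected, there is a principal $T'$-bundle $Q\to\Si$ with $Q/T\cong\tSi$. The $T$-bundle $Q\to\tSi$ has a degree $d\in\pi_1(T)\subset\ft$. We have $wd=-d$, so $d\in\fh$.

Regluing $Q$ along the boundary of a small disc by a loop $\eta\in\pi_1(T)$ changes $d$ by $\eta-w\eta$. It changes the topological type of $Q\times_{T'}G$ by the image of $\eta$ in $H^2(\Si;\pi_1(G))=\pi_1(G)/2\pi_1(G)$. As $\pi_1(T)\to\pi_1(G)$ is onto, we may assume that $Q\times_{T'}G\cong P$. Reglue again, by a large multiple of the sum of the positive coroots of $\fh$. This leaves the topological type unchanged, and ensures that no root of $\fh$ vanishes on $d$.

By Hodge theory, $Q$ has a connection with harmonic curvature. It induces a Yang-Mills connection $A$ on $P$, for which $\Phi_A$ is a nonzero multiple of $d$. Let $\mu\in\Lambda'$ be its type. The group $T_2$ acts on $Q$, and so on $P$, by gauge transformations which fix $A$. The bundle $\cE_-$ is a sum of line bundles associated to roots of $\fh$, and $T_2$ acts on each by a nontrivial sign character. By \eqref{eqn:normal}, $(\bN_\mu)_A$ is a sum of nontrivial real characters of $T_2$. So $w^\cG_{\lambda_\mu}(\bN_\mu)$ restricts to a product of nonzero linear forms in the polynomial ring $H^*(BT_2)$, and is nonzero.
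\end{proof}

\begin{rem}\label{rem:order}
Let $G=PU(n)$ with $n=2^j\geq4$, and let $\Si$ be the Klein bottle. The cyclic shift $c$ commutes in $G$ with $a=\diag(1,\zeta,\ldots,\zeta^{n-1})$, where $\zeta=e^{2\pi\ii/n}$, and it negates $X=\ii\,\diag(1,-1,\ldots,1,-1)$. Take the flat bundle with $c_1=c$ and $c_2=c^{-1}$, and reglue it by a nontrivial loop in the circle $\exp(\bR X)$. As above, we obtain a nonflat Yang-Mills connection fixed by $\langle a\rangle\cong\bZ_n$. The eigenvalues of $a$ on $\fm\otimes\bC$ are odd powers of $\zeta$, so $\bZ_n$ acts freely on the unit sphere of the normal space. The Euler class thus restricts to a generator of $H^{\lambda_\mu}(B\bZ_n;\bZ)=\bZ_n$, and its order is at least $n$.
\end{rem}

\subsection{The locus of quaternionic structures}
To treat symplectic factors we need a lemma about matrices. Let $Y_r$ be the manifold of antiunitary maps $\phi:\bC^r\to\bC^r$. Let $H_r=U(r)\times U(1)$ act on $Y_r$ and on $U(r)$ by
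$$
(u,t)\cdot\phi=t^{-1}u\phi u^{-1},\qquad (u,t)\cdot g=ugu^{-1}.
$$
The map $h:Y_r\to U(r)$, $h(\phi)=-\phi^2$, is equivariant. The set $Z_r=h^{-1}(1)$ of quaternionic structures is empty for odd $r$, and is a single $U(r)$-orbit for even $r$. At $\phi\in Z_r$, the differential $dh$ sends the tangent vector $\eta\phi$, $\eta\in\mathfrak{u}(r)$, to $\eta+\phi\eta\phi^{-1}$. It follows that
\begin{equation}\label{eqn:clean}
\ker(dh)_\phi=T_\phi Z_r .
\end{equation}

An automorphism $g$ of a complex vector bundle over a space $B$ defines, by the mapping torus construction, a bundle over $B\times S^1$. Let $\sigma_j(g)\in H^{2j-1}(B)$ be the integral over $S^1$ of its $j$-th Chern class. Then $\sigma_j(gg')=\sigma_j(g)+\sigma_j(g')$, and $\sigma_j(g)=0$ if $g$ is a locally constant scalar. By the Leray-Hirsch theorem, which applies already over $\bZ$, the classes of the tautological automorphism give a ring isomorphism
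$$
H^*_{H_r}(U(r))=H^*(BH_r)\otimes\Lambda(\sigma_1,\ldots,\sigma_r).
$$
Let $\cI_r$ be the ideal generated by the $\sigma_j$. It is the kernel of restriction to any scalar matrix.

\begin{lm}\label{lm:quaternionic}
Let $\iota:Z_r\to Y_r$ be the inclusion. Then $\iota_*H^*_{H_r}(Z_r)\subset h^*H^*_{H_r}(U(r))$ for all $r\geq0$, and $\iota_*H^*_{H_r}(Z_r)\subset h^*\cI_r$ for $r\geq1$.
\end{lm}

\begin{proof}
There is nothing to prove if $r=0$ or $r$ is odd. We use induction on even $r\geq2$. Let $\bP=\bP(\bC^r)$, and define
$$
C=\{(g,[v])\in U(r)\times\bP\mid gv=v\},\qquad D=(h\times1)^{-1}(C)\subset Y_r\times\bP .
$$
The set $C$ is a submanifold of codimension $2r-1$. Let $(\phi,[v])\in D$, with $|v|=1$. Then $\phi^2v=-v$, so $\phi v\perp v$, and $\phi$ restricts to a quaternionic structure on the plane $\Pi$ spanned by $v$ and $\phi v$.

The derivative of $\phi\mapsto h(\phi)v\in S^{2r-1}$ in the direction $\eta\phi$ is $\eta v-\phi\eta\phi v$. For $\eta\in\fsp(\Pi)$ this is $2\eta v$, which gives all tangent vectors to the sphere lying in $\Pi$. Any vector in $\Pi^\perp$ is obtained as $\eta v$ for some $\eta$ with $\eta\phi v=0$. So $h\times1$ is transverse to $C$, and $[D]=(h\times1)^*[C]$.

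The group $H_r$ acts transitively on the triples $([v],\Pi,\phi|_\Pi)$. The stabilizer of the standard triple is
$$
H'=\{(\diag(a,ta^{-1},u'),t)\mid a,t\in U(1),\ u'\in U(r-2)\}\cong U(1)\times H_{r-2}.
$$
Restricting $\phi$ to $\Pi^\perp$, we get
$$
(D,\,Z_r\times\bP)=H_r\times_{H'}(Y_{r-2},\,Z_{r-2}),
$$
where the extra factor $U(1)$ acts trivially on $Y_{r-2}$.

The map $g\mapsto(I_2\oplus g,[e_1])$ induces a restriction map
\begin{equation}\label{eqn:onto}
H^*_{H_r}(U(r)\times\bP)\to H^*_{H'}(U(r-2)),
\end{equation}
which we claim is onto. Its image contains the first Chern classes of the characters $a$ and $t$, hence the Chern classes of $\Pi$. In terms of total classes we have $c(\bC^r)=c(\Pi)c(\Pi^\perp)$ and $\sigma(I_2\oplus g)=c(\Pi)\sigma(g)$. So the image also contains the remaining generators $c_j(\Pi^\perp)$ and $\sigma_j$.

Now let $\alpha\in H^*_{H_r}(Z_r)$. Pull it back to $Z_r\times\bP$, and push it forward to $D$. By the induction hypothesis and the surjectivity of \eqref{eqn:onto}, the result is the restriction to $D$ of $(h\times1)^*\beta$, for some $\beta\in H^*_{H_r}(U(r)\times\bP)$. Pushing forward again, we see that the pullback of $\iota_*\alpha$ to $Y_r\times\bP$ is $(h\times1)^*(\beta\cup[C])$. Therefore
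$$
\iota_*\alpha=h^*\int_\bP c_1(\mathcal{O}(1))^{r-1}\cup\beta\cup[C].
$$
The integral lies in $\cI_r$, because $C$ is disjoint from $\{-I_r\}\times\bP$.
\end{proof}

\subsection{Groups without $2$-torsion}
We return to the notation of Section \ref{sec:unitary}.

\begin{lm}\label{lm:typeC}
Suppose that $\rho$ takes values in $Sp(n)\cdot U(1)\subset U(2n)$, that $d\rho(X)\neq0$, and that $\fg_1=\fsp(n)$. Then $w^L_{\lambda_\mu}(V)=0$.
\end{lm}

\begin{proof}
Take $p\in\{1,2\}$ with $p\equiv m\pmod 2$.

\emph{Step 1. Coordinates.} Let $J$ be the quaternionic structure on $\bC^{2n}$. Then $E'=JE$. We identify $E$ with $\bC^r$, where $r\geq1$. For $g=zb$ with $z\in U(1)$ and $b\in Sp(n)$, put $\nu(g)=z^2$, so that $gJ=\nu(g)Jg$. Omitting $\rho$ from the notation, we define
$$
L\to H_r,\quad g\mapsto(g|_E,\nu(g));\qquad
Y\to M:=Y_r\times U(1),\quad c\mapsto(J^{-1}c|_E,\nu(c)).
$$
The second map is equivariant with respect to the first, where $H_r$ acts trivially on the factor $U(1)$ of $M$. The same formula identifies $M$ with the set of odd elements of $Sp(W)\cdot U(1)$. If $c=zb$ corresponds to $(\phi,z^2)$, then
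\begin{equation}\label{eqn:h}
h(\phi)=\nu(c)^{-1}c^2|_E=b^2|_E .
\end{equation}

\emph{Step 2. A line of fixed vectors.} For $c=zb\in M$, the element $\xi=b-b^{-1}\in\fsp(W)$ is odd and commutes with $c$. It is defined up to sign: by \eqref{eqn:odd}, it is a section of the trivial bundle $\fm$ twisted by the M\"obius bundle of the factor $U(1)$. Since $b\xi=b^2-1$, equation \eqref{eqn:h} shows that $\xi$ vanishes exactly on $Z_r\times U(1)$. By \eqref{eqn:clean}, its derivative is injective on the normal bundle of this submanifold.

Let $f:M'\to M$ be the real projective blow-up along $Z_r\times U(1)$. The lines $\bR\xi$ extend to an equivariant line subbundle $\cL\subset M'\times\fm$, whose fiber at any point over $c$ commutes with $c$. Its first Stiefel-Whitney class is
$$
x=\varepsilon+y,
$$
where $\varepsilon$ is dual to the exceptional divisor and $y$ is the generator of $H^1(U(1))$.

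We have $y^2=0$ and $f_*1=1$. For $a\geq1$, the class $f_*(\varepsilon^a)$ comes from $\iota_*H^*_{H_r}(Z_r)$. Since $x^a=\varepsilon^a+a\varepsilon^{a-1}y$, Lemma \ref{lm:quaternionic} gives
\begin{equation}\label{eqn:push}
f_*(x^a)=(h\times1)^*\beta_a\qquad(a\geq1),
\end{equation}
where $\beta_a$ lies in the ideal of $H^*(BH_r)\otimes\Lambda(\sigma_1,\ldots,\sigma_r,y)$ generated by the $\sigma_j$ and $y$. In particular $\beta_a^2=0$.

\emph{Step 3. The surface relation.} Write $(\phi_i,\nu_i):R\to M$ for the map induced by $c_i$, and let $h_i=h(\phi_i)$. Applying $\nu$ to \eqref{eqn:relation} shows that $\prod_i\nu_i$ has constant square, so it is locally constant. Restricting \eqref{eqn:relation} to $E$ and using \eqref{eqn:h}, we see that $\prod_j[a_j,b_j]|_E\prod_ih_i$ is a locally constant scalar. By additivity,
$$
\sum_{i=1}^p\nu_i^*y=0,\qquad \sum_{i=1}^ph_i^*\sigma_j=0\quad(1\leq j\leq r)
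$$
in $H^*_L(R)$. Put $q_{i,a}=(\phi_i,\nu_i)^*f_*(x^a)$. By \eqref{eqn:push}, for all $a\geq1$ we have
\begin{equation}\label{eqn:q}
q_{1,a}=0\ \text{ if }p=1;\qquad q_{1,a}=q_{2,a}\ \text{ and }\ q_{1,a}^2=0\ \text{ if }p=2 .
\end{equation}

\emph{Step 4. Transfer.} Apply Lemma \ref{lm:transfer} to $(M')^p\to M^p$ and the map $R\to M^p$ of Step 3. Let $\cL_i$ and $x_i$ be the pullbacks of $\cL$ and $x$ from the $i$-th factor. By Proposition \ref{pro:periods}, the map $\sum_i\Psi_i:\bigoplus_i\cL_i\to V$ is injective over $R'$, hence over an invariant neighborhood of $R'$. On this neighborhood $w^L_{\lambda_\mu}(V)$ is equal to
$$
x_1\cdots x_p\cdot\Bigl[w^L(V)\prod_{i=1}^p(1+x_i)^{-1}\Bigr]_{\lambda_\mu-p},
$$
where the subscript denotes the homogeneous part of that degree. This is a symmetric polynomial in the $x_i$, divisible by $x_1\cdots x_p$, with coefficients in $H^*_L(R)$. Since $I(1)=1$, its image under $I$ is $w^L_{\lambda_\mu}(V)$.

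If $p=1$, the polynomial has the form $\sum_{a\geq1}F_ax_1^a$. Its image is $\sum_aF_aq_{1,a}$, which is zero by \eqref{eqn:q}. If $p=2$, it has the form $\sum_{a,b\geq1}F_{ab}x_1^ax_2^b$ with $F_{ab}=F_{ba}$, and its image is $\sum_{a,b}F_{ab}\,q_{1,a}q_{2,b}$. By \eqref{eqn:q}, the terms with $a\neq b$ cancel in pairs and the terms with $a=b$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modtwo} (ii)]
Let $\mu\in\Lambda'$ and $X\in\mu$. Since $X$ is conjugate to $-X$, it lies in $[\fg,\fg]$. Choose a simple ideal $\fg_1$ in which $X$ has a nonzero component. By Theorem \ref{thm:borel}, the corresponding simply connected group $G_1$ is $SU(n)$ or $Sp(n)$. Write
$$
G=(G_1\times G_2\times Z)/\Delta,
$$
where $G_2$ is simply connected, $Z$ is the identity component of the center of $G$, and $\Delta$ is finite and central. Let $\Delta_2$ be the Sylow $2$-subgroup of $\Delta$. Then $\hat G=(G_1\times G_2\times Z)/\Delta_2$ covers $G$, with kernel $\Delta'$ of odd order.

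We first reduce to $\hat G$. Since $H^2(\Si;\Delta')=0$, the bundle $P$ lifts to a $\hat G$-bundle $\hat P$, which has the same connections, strata and normal bundles. The based gauge group of $\hat P$ is the kernel of a homomorphism $\cG_0\to H^1(\Si;\Delta')$. So the corresponding map $\hat R\to R$ is a covering of odd degree, while $\hat L\to L$ is onto with kernel $\Delta'$. Hence $H^*_L(R)\to H^*_{\hat L}(\hat R)$ is injective, and we may assume that $G=\hat G$.

The kernel of the projection $\Delta\to Z$ is $\pi_1([G,G])$, which has odd order. So $\Delta_2$ embeds in $Z$. For $(g_1,g_2,z)\in\Delta_2$ the matrix $g_1$ is a scalar, and we can therefore choose a character $\chi$ of $Z$ with $\chi(z)=g_1$ for all such elements. Then
$$
\rho(g_1,g_2,z)=\chi(z)^{-1}g_1
$$
defines a homomorphism $\rho:G\to G_1\cdot U(1)$. Its differential is the identity on $\fg_1$, and $d\rho(X)\neq0$. The theorem follows from Lemma \ref{lm:typeA} if $G_1=SU(n)$, and from Lemma \ref{lm:typeC} if $G_1=Sp(n)$.
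\end{proof}

\end{document}
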